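\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\balpha}{{\boldsymbol{\alpha}}}
\newcommand{\bbeta}{{\boldsymbol{\beta}}}
\newcommand{\define}{\triangleq}

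\title{A Short Proof of Smoothness and Gaussian Bounds for the\\ Stationary Density of SDEs with Additive Fractional Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Li, Panloup, and Sieber proved that the stationary measure of a dissipative SDE with additive fractional noise has a density which is as smooth as the drift and lies between two Gaussian functions. We give a short proof that treats all Hurst parameters at once. A coupling displaces the solution at time one by a prescribed vector, in such a way that the Girsanov weight is, path by path, a smooth function of this vector. Averaging over the displacement expresses the density as an ordinary expectation, from which the smoothness and both bounds can be read off. The argument needs no bridges, conditional densities, or H\"older estimates for fractional operators, and it removes a H\"older assumption previously made for $H>\frac12$. The same coupling gives uniqueness of the stationary law, so the whole proof rests on textbook results.
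\end{abstract}

{\small\hypersetup{hidelinks}\tableofcontents}

\section{Introduction and Main Result}

This note concerns the stationary regime of the stochastic differential equation (SDE)
\begin{equation}\label{eq:sde}
  dY_t=b(Y_t)\,dt+\sigma\,dB_t
\end{equation}
in $\R^n$, where the matrix $\sigma$ is invertible and $B$ is a fractional Brownian motion (fBm) of Hurst parameter $H\in(0,1)$. Unless $H=\frac12$, the solution is not a Markov process, and its law cannot be studied through a Fokker--Planck equation. Hairer \cite{Hai05} showed that a dissipative drift nevertheless leads to a unique stationary solution. We write $\prob_\pi$ for its law on path space and $\pi$ for its law at a fixed time. Three questions about $\pi$ arise:
\begin{enumerate}[label=($\mathrm{Q}_{\arabic*}$)]
  \item Does $\pi$ have a density with as many derivatives as $b$?
  \item Do this density and its derivatives decay at a Gaussian rate?
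  \item Is there a Gaussian bound from below?
\end{enumerate}

For solutions started at a point, upper bounds on the density were obtained by Baudoin, Ouyang, and Tindel \cite{BOT14}, and lower bounds by Besal\'u, Kohatsu-Higa, and Tindel \cite{BKT16}. In the stationary regime, all three questions were answered positively by Li, Panloup, and Sieber \cite[Theorem~1.1]{LPS23}. They condition on the past of the noise and remove the drift by the Girsanov theorem, using separate fractional calculus estimates for $H<\frac12$ and $H>\frac12$. They then condition on the endpoint, which leads to the Wiener--Liouville bridge. Finally, they prove small-time exponential moment bounds along this bridge and a differentiability lemma for expectations of stochastic exponentials. Gaussian bounds at finite times have since been extended to distributional drifts by Anzeletti, Galeati, Richard, and Tanr\'e \cite{AGRT25}, again by means of bridges, and to mixed fractional noise by Buthenhoff and S\"onmez \cite{BS25}. We know of no other proof of the stationary result.

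Our proof keeps the drift and compares the solution with a displaced copy of itself. For each $x\in\R^n$ we construct a Girsanov weight $R(x)$ such that $\E[f(Y_1)]=\E[f(Y_1+x)R(x)]$. Integrating in $x$ against an arbitrary probability density $\varphi$ shows that $Y_1$ has the density
\begin{equation}\label{eq:intro}
  y\longmapsto\E\big[\varphi(y-Y_1)\,R(y-Y_1)\big].
\end{equation}
A compactly supported $\varphi$ answers $(\mathrm Q_1)$ and $(\mathrm Q_2)$, and a Gaussian $\varphi$ answers $(\mathrm Q_3)$.

The difficulty is that $R(x)$ contains an It\^o integral, while \eqref{eq:intro} evaluates it at an anticipating point. We therefore need to control $R$ path by path, without losing any derivatives. The choice of coupling achieves this. The difference of drifts that appears at time $s$ is compensated by adding to the noise a linear ramp over the remaining interval $[s,1]$. In terms of the underlying Wiener process, such a ramp is a Cameron--Martin shift of norm $C(1-s)^{-H}$, which is integrable in $s$ for every $H<1$. The stochastic Fubini theorem then turns the It\^o integral into a Lebesgue integral against a Gaussian process that does not depend on $x$.

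Several ingredients are known. Couplings that displace the endpoint were introduced by Wang \cite{Wan14} to prove integration by parts formulas and shift Harnack inequalities. Fan \cite{Fan12} applied them to fBm with $H>\frac12$ and obtained absolute continuity by integrating the resulting inequality over the shift. He uses the straight displacement $Y_t+tx$ and assumes that $Db$ is H\"older continuous of order greater than $1-\frac1{2H}$. Our ramps amount to steering with the drift of a Brownian bridge, as in the guided processes of Delyon and Hu \cite{DH06}. What we add is the observation that this steering makes the weight smooth path by path, together with its use in \eqref{eq:intro}.

\subsection{Main Result}

For $k\in\N_0$ we work under the following condition.

\medskip\noindent
$\mathbf{(S)}_k$: The drift $b$ belongs to $\cC^k(\R^n,\R^n)$ and has a finite Lipschitz constant $L$. For some $K,\kappa>0$ and all $y,z\in\R^n$,
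\begin{gather}
  \langle b(y)-b(z),y-z\rangle\leq K-\kappa|y-z|^2,\label{eq:dissipative}\\
  |D^ib(y)|\leq Ke^{K|y|},\qquad 2\leq i\leq k.\label{eq:growth}
\end{gather}

As in \cite{Hai05} and \cite[\S2.1]{LPS23}, solutions are not allowed to anticipate the noise; see Definition~\ref{def:solution}.

\begin{theorem}\label{thm:main}
  Let $H\in(0,1)$ and $k\in\N_0$. Suppose that $\sigma$ is invertible and that $b$ satisfies $\mathbf{(S)}_k$. Then \eqref{eq:sde} has exactly one stationary path space law $\prob_\pi$, and its marginal $\pi$ has a density $p_\infty\in\cC^k(\R^n)$. There are $c_1,c_2,C_1,C_2>0$ with
  \begin{equation}\label{eq:two_sided}
    C_1e^{-c_1|y|^2}\leq p_\infty(y)\leq C_2e^{-c_2|y|^2}\qquad\forall\,y\in\R^n.
  \end{equation}
  Moreover, for each multi-index $\balpha$ with $|\balpha|\leq k$, there are $c_\balpha,C_\balpha>0$ with
  \begin{equation}\label{eq:derivatives}
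    |\partial^\balpha p_\infty(y)|\leq C_\balpha e^{-c_\balpha|y|^2}\qquad\forall\,y\in\R^n.
  \end{equation}
\end{theorem}

The proof is completed in \S\ref{sec:proof}.

\begin{remark}
  Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{LPS23}. For $H>\frac12$ and $k\geq1$, that result also assumes that $D^kb$ is locally H\"older continuous of order greater than $1-\frac1{2H}$, with constants of at most exponential growth. We do not need this assumption. The further results of \cite{LPS23}, on irregular drifts at finite times and on dependence on a parameter, are not considered here.
\end{remark}

\paragraph{Organization of the article.} In \S\ref{sec:prelim} we define solutions and bound their tails. The coupling is built in \S\ref{sec:girsanov}, and the representation \eqref{eq:intro} is derived in \S\ref{sec:representation}. The assertions about the density follow in \S\ref{sec:bounds}. Existence and uniqueness of $\prob_\pi$, which \cite{LPS23} quotes from \cite{Hai05}, are proved directly in \S\ref{sec:unique}.

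\subsection{Notation}

Spaces of continuous paths carry the topology of locally uniform convergence, and $\T_t\omega\define\omega(t+\cdot)$ is the shift on $\cC(\R_+,\R^n)$. We set $\X\define\cC([0,1],\R^n)$. The norm $\|f\|_\infty\define\sup_{t\in[0,1]}|f_t|$ always refers to the unit interval, and $\|\cdot\|_2$ is the norm of $L^2(\R_+)$. For any exponent $\gamma$, we put $a_+^\gamma=a^\gamma$ if $a>0$ and $a_+^\gamma=0$ otherwise. The constants $c,C>0$ are deterministic, may change from line to line, and depend only on $n,k,H,\sigma$, and $b$. Condition $\mathbf{(S)}_k$ is in force throughout.

A random variable $Z$ is \emph{sub-Gaussian} if $\sup_{q\geq1}q^{-1/2}\|Z\|_{L^q(\Omega)}<\infty$. This is equivalent to a Gaussian bound on $\prob(|Z|>a)$, with constants controlled by the supremum. Sub-Gaussian variables form a vector space and have all exponential moments.

\section{Preliminaries}\label{sec:prelim}

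\subsection{Solutions and Stationarity}

Let $(W_t)_{t\in\R}$ be a two-sided Wiener process in $\R^n$. We use the fBm of Mandelbrot and van Ness \cite{MvN68}. It satisfies $B_0=0$ and $B_{\tau+t}-B_\tau=\bar B^\tau_t+\tilde B^\tau_t$ for $\tau,t\geq0$, where
\begin{align*}
  \bar B^\tau_t&\define\alpha_H\int_{-\infty}^\tau\Big((\tau+t-v)^{H-\frac12}-(\tau-v)^{H-\frac12}\Big)\,dW_v,\\
  \tilde B^\tau_t&\define\alpha_H\int_\tau^{\tau+t}(\tau+t-v)^{H-\frac12}\,dW_v,
\end{align*}
and $\alpha_H>0$ is a constant. Both processes have continuous versions, and their laws do not depend on $\tau$. We drop the superscript when $\tau=0$ and call $\tilde B$ the \emph{Liouville process} of $W$.

Since $b$ is Lipschitz, for each $\omega\in\cC(\R_+,\R^n)$ the equation $y_t=\omega_t+\int_0^tb(y_s)\,ds$ has a unique solution $y=\Phi(\omega)$. The map $\Phi$ is continuous, and $\Phi(\omega)_t$ depends only on $\omega|_{[0,t]}$.

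\begin{definition}\label{def:solution}
  A \emph{solution} of \eqref{eq:sde} is a process $Y=\Phi(Y_0+\sigma B)$ such that $\big(Y_0,(W_t)_{t\leq0}\big)$ is independent of $(W_t)_{t\geq0}$. It is \emph{stationary} if $\T_tY$ has the law of $Y$ for all $t\geq0$. This law is then called a \emph{stationary path space law}.
\end{definition}

The joint law of $Y_0$ and $(W_t)_{t\leq0}$ is what \cite{Hai05,LPS23} call a generalized initial condition. Let $(\F_t)_{t\geq0}$ be the usual augmentation of the filtration generated by $Y_0$ and $(W_s)_{s\leq t}$. Then $(W_t)_{t\geq0}$ is an $(\F_t)$-Wiener process, and
\begin{equation}\label{eq:restart}
  \T_\tau Y=\Phi\big(Y_\tau+\sigma\bar B^\tau+\sigma\tilde B^\tau\big),
\end{equation}
where $Y_\tau+\sigma\bar B^\tau$ is $\F_\tau$-measurable and $\tilde B^\tau$ is independent of $\F_\tau$.

\subsection{Gaussian Tails}

The following standard Lyapunov estimate is our only use of \eqref{eq:dissipative}.

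\begin{lemma}\label{lem:tails}
  Let $Y$ be a solution. Then the family $(Y_t)_{t\geq0}$ is tight. If $Y$ is stationary, then $\|Y\|_\infty$ is sub-Gaussian.
\end{lemma}

\begin{proof}
  The path $X=Y-\sigma B$ satisfies $\dot X=b(X+\sigma B)$. By \eqref{eq:dissipative},
  \[
    \frac{d}{dt}|X_t|^2\leq2K-2\kappa|X_t|^2+2\langle b(\sigma B_t),X_t\rangle\leq-\kappa|X_t|^2+C\big(1+|B_t|^2\big).
  \]
  Hence $|Y_t|\leq\theta^t|Y_0|+C(1+\|B\|_\infty)$ for $t\in[0,1]$, where $\theta\define e^{-\kappa/2}$. The same bound holds on each interval $[j,j+1]$, with $Y_j$ in place of $Y_0$ and with last term $N_j\define C(1+\|B_{j+\cdot}-B_j\|_\infty)$. Iterating gives
  \[
    \|\T_mY\|_\infty\leq\theta^m|Y_0|+S_m,\qquad S_m\define N_m+\sum_{j=0}^{m-1}\theta^{m-1-j}N_j.
  \]
  The $N_j$ have a common law, which is sub-Gaussian by Fernique's theorem. Minkowski's inequality yields $\|S_m\|_{L^q(\Omega)}\leq C\sqrt q$ uniformly in $m$, and tightness follows. If $Y$ is stationary, then for $a>0$
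  \[
    \prob(\|Y\|_\infty>a+1)=\prob(\|\T_mY\|_\infty>a+1)\leq\prob(\theta^m|Y_0|>1)+Ce^{-ca^2},
  \]
  and we let $m\to\infty$.
\end{proof}

\section{The Girsanov Theorem for a Displaced Solution}\label{sec:girsanov}

In this section and the next, $\ell$ is any $\F_0$-measurable continuous path and
\[
  Y=\Phi(\ell+\sigma\tilde B).
\]
Solutions of \eqref{eq:sde} correspond to $\ell=Y_0+\sigma\bar B$. None of the constants depends on $\ell$.

\subsection{Ramps}

For $s\in[0,1)$ define two functions on $\R_+$ by
\[
  r_s(t)\define\frac{(t-s)_+-(t-1)_+}{1-s},\qquad
  g_s(v)\define\frac{(v-s)_+^{\frac12-H}-(v-1)_+^{\frac12-H}}{\beta_H\,(1-s)},
\]
where $\beta_H\define\alpha_H\int_0^1(1-v)^{H-\frac12}v^{\frac12-H}\,dv$. The ramp $r_s$ vanishes on $[0,s]$, is affine on $[s,1]$, and equals $1$ afterwards. The next lemma says that adding the drift $g_s$ to $W$ adds $r_s$ to $\tilde B$.

\begin{lemma}\label{lem:ramps}
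  We have $g_0\in L^2(\R_+)$ and, for all $s\in[0,1)$ and $t\geq0$,
  \begin{equation}\label{eq:ramps}
    \alpha_H\int_0^t(t-v)^{H-\frac12}g_s(v)\,dv=r_s(t),\qquad\|g_s\|_2=(1-s)^{-H}\|g_0\|_2.
  \end{equation}
\end{lemma}

\begin{proof}
  An affine substitution gives $\alpha_H\int_0^t(t-v)^{H-\frac12}(v-a)_+^{\frac12-H}\,dv=\beta_H(t-a)_+$ for $a\geq0$, which proves the first identity. The function $g_0$ is locally square integrable because $H<1$, and it is $O(v^{-\frac12-H})$ at infinity. The second identity follows from $g_s\big(s+(1-s)v\big)=(1-s)^{-\frac12-H}g_0(v)$.
\end{proof}

Since $\int_0^1(1-s)^{-H}\,ds<\infty$, Minkowski's inequality shows that
\begin{equation}\label{eq:U}
  U(x,f)\define\sigma^{-1}\Big(g_0\,x-\int_0^1g_s\,f_s\,ds\Big)
\end{equation}
defines a bounded linear map $U:\R^n\times\X\to L^2(\R_+,\R^n)$.

\subsection{The Coupling}

We now build a displacement $\rho$ that starts at $z\in\R^n$ and ends at $x\in\R^n$. The study of the density uses only $z=0$, and the proof of uniqueness uses only $x=0$. Consider the equation
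\begin{equation}\label{eq:rho}
  \rho_t=z+t(x-z)+\int_0^t\frac{1-t}{1-s}\,\Delta_s\,ds,\qquad\Delta_s\define b(Y_s+\rho_s)-b(Y_s),\qquad t\in[0,1].
\end{equation}
Its kernel takes values in $[0,1]$ and $b$ is Lipschitz. Picard iteration therefore gives, for each path of $Y$, a unique solution $\rho\in\X$, and this solution is adapted. The kernel vanishes at $t=1$, so $\rho_1=x$. By Gr\"onwall's lemma,
\begin{equation}\label{eq:rho_bound}
  \|\rho\|_\infty+\|\Delta\|_\infty\leq(1+L)e^L\big(|x|+|z|\big).
\end{equation}
Put $u\define U(x-z,\Delta)$. Since $g_s(v)=0$ for $v\leq s$, the value $u_v$ involves only $(\Delta_s)_{s<v}$, and so $u$ is progressively measurable. It obeys the deterministic bound $\|u\|_2\leq C(|x|+|z|)$. Set
\[
  R_{z,x}\define\exp\Big(-\int_0^\infty\langle u_v,dW_v\rangle-\frac12\|u\|_2^2\Big).
\]

\begin{proposition}\label{prop:coupling}
  Let $x,z\in\R^n$ and $Y^z\define\Phi(\ell+z+\sigma\tilde B)$. For every Borel function $f:\R^n\to\R_+$ and every Borel set $A\subset\cC(\R_+,\R^n)$,
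  \begin{align}
    \E[f(Y_1)]&=\E\big[f(Y_1+x)\,R_{0,x}\big],\label{eq:shift}\\
    \prob(\T_1Y^z\in A)^2&\leq e^{C|z|^2}\,\prob(\T_1Y\in A).\label{eq:harnack}
  \end{align}
\end{proposition}

\begin{proof}
  As $\|u\|_2$ is bounded, Novikov's condition holds on $[0,\infty]$. By the Girsanov theorem, $W'\define W+\int_0^\cdot u_v\,dv$ is an $(\F_t)$-Wiener process under the probability measure $\mathbb Q\define R_{z,x}\,\prob$, and $\mathbb Q=\prob$ on $\F_0$. Thus $(\ell,W')$ has under $\mathbb Q$ the law that $(\ell,(W_t)_{t\geq0})$ has under $\prob$. By \eqref{eq:ramps} and \eqref{eq:U}, the Liouville process of $W'$ is $\tilde B+\sigma^{-1}h$, where
  \[
    h_t\define r_0(t)(x-z)-\int_0^1r_s(t)\,\Delta_s\,ds.
  \]
  Consequently, $Y'\define\Phi(\ell+z+\sigma\tilde B+h)$ has under $\mathbb Q$ the law that $Y^z$ has under $\prob$.

  For $s<t\leq1$ we have $\frac{1-t}{1-s}=1-r_s(t)$, so \eqref{eq:rho} reads $\rho_t=z+h_t+\int_0^t\Delta_s\,ds$. Adding the equation for $Y$ shows that $Y'=Y+\rho$ on $[0,1]$. In particular $Y'_1=Y_1+x$, which for $z=0$ gives \eqref{eq:shift}.

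  Now let $x=0$. Then $Y'_1=Y_1$, and $h$ is constant on $[1,\infty)$, so $\T_1Y'=\T_1Y$. Hence $\prob(\T_1Y^z\in A)=\E[\one_A(\T_1Y)R_{z,0}]$. The variable $R_{z,0}^2$ is $e^{\|u\|_2^2}$ times a stochastic exponential of mean one, so $\E[R_{z,0}^2]\leq e^{C|z|^2}$. The Cauchy--Schwarz inequality gives \eqref{eq:harnack}.
\end{proof}

\section{A Representation of the Density}\label{sec:representation}

In this section $z=0$, and we write $\rho^x$ and $\Delta^x$ for the processes in \eqref{eq:rho}.

\subsection{Pathwise Regularity of the Weight}

\begin{lemma}\label{lem:weight}
  There are a sub-Gaussian variable $\Xi\geq0$ and a positive random field $(R(x))_{x\in\R^n}$ with paths in $\cC^k(\R^n)$ such that $R(x)=R_{0,x}$ a.s.\ for each $x$, and such that every path satisfies
  \begin{align}
    |\log R(x)|&\leq C\big(\Xi\,|x|+|x|^2\big)&&\text{for all }x\in\R^n,\label{eq:logR}\\
    |\partial^\balpha R(x)|&\leq Ce^{C(\Xi+\|Y\|_\infty)}&&\text{for all }|x|\leq1,\ |\balpha|\leq k.\label{eq:DR}
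  \end{align}
\end{lemma}

\begin{proof}
  \emph{Step 1: Removing the It\^o integral.} The map $s\mapsto g_s$ is continuous from $[0,1)$ to $L^2(\R_+)$, so the Gaussian process $\xi_s\define\int_s^\infty g_s(v)\,dW_v$ has a jointly measurable version. Set
  \[
    \Xi\define|\xi_0|+\int_0^1|\xi_s|\,ds.
  \]
  By \eqref{eq:ramps} we have $\|\xi_s\|_{L^q(\Omega)}\leq C\sqrt q\,(1-s)^{-H}$, so $\Xi$ is sub-Gaussian by Minkowski's inequality. We redefine $\xi$ to be zero on the null set where $\Xi=\infty$. Then
  \[
    \Lambda(x,f)\define\langle\sigma^{-1}x,\xi_0\rangle-\int_0^1\langle\sigma^{-1}f_s,\xi_s\rangle\,ds
  \]
  is a random linear form on $\R^n\times\X$ of norm at most $C\,\Xi$.

  The stochastic Fubini theorem (see, e.g., \cite{Ver12}) allows one to exchange $\int_0^1ds$ and $\int_0^\infty dW_v$ for a jointly measurable family $G(s,\cdot)$ of progressive integrands with $\int_0^1\E[\|G(s,\cdot)\|_2^2]^{1/2}\,ds<\infty$. By \eqref{eq:ramps} and \eqref{eq:rho_bound}, it applies to $G(s,v)=g_s(v)\sigma^{-1}\Delta^x_s$. Since $\Delta_s^x$ is $\F_s$-measurable and $g_s$ vanishes on $[0,s]$, we have $\int_0^\infty\langle G(s,v),dW_v\rangle=\langle\sigma^{-1}\Delta_s^x,\xi_s\rangle$. For each $x$, the It\^o integral in $R_{0,x}$ therefore equals $\Lambda(x,\Delta^x)$ a.s. We define
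  \begin{equation}\label{eq:R}
    R(x)\define\exp\Big(-\Lambda(x,\Delta^x)-\frac12\|U(x,\Delta^x)\|_2^2\Big).
  \end{equation}
  The bound \eqref{eq:logR} follows from \eqref{eq:rho_bound}.

  \emph{Step 2: Dependence on $x$.} This step is deterministic: we fix the paths of $Y$ and $\xi$. We claim that $x\mapsto\Delta^x\in\X$ is of class $\cC^k$ and that
  \begin{equation}\label{eq:DDelta}
    \|\partial^\balpha\rho^x\|_\infty+\|\partial^\balpha\Delta^x\|_\infty\leq Ce^{C\|Y\|_\infty}\qquad\text{for }|x|\leq1,\ |\balpha|\leq k.
  \end{equation}
  Gr\"onwall's lemma shows that $\rho^x$ and $\Delta^x$ are Lipschitz in $x$. Together with \eqref{eq:rho_bound}, this settles the case $k=0$.

  Let $k\geq1$ and write $Vf(t)\define\int_0^t\frac{1-t}{1-s}f_s\,ds$. The map $\rho\mapsto b(Y+\rho)$ is $\cC^k$ on $\X$, because the derivatives of $b$ up to order $k$ are uniformly continuous on bounded sets. The linearization of \eqref{eq:rho} in $\rho$ is $\mathrm{id}-J$, where $Jf\define V\big(Db(Y+\rho^x)f\big)$. Since $\|J^m\|\leq L^m/m!$, this operator has an inverse of norm at most $e^L$. By the implicit function theorem, $\rho^x$ is $\cC^k$ in $x$, and hence so is $\Delta^x$. For $1\leq|\balpha|\leq k$ the chain rule gives
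  \[
    \partial^\balpha\Delta^x=Db(Y+\rho^x)\,\partial^\balpha\rho^x+P_\balpha,\qquad
    (\mathrm{id}-J)\,\partial^\balpha\rho^x=\partial_x^\balpha(tx)+VP_\balpha.
  \]
  Here $P_\balpha$ is a finite sum of terms $D^ib(Y+\rho^x)[\partial^{\bbeta_1}\rho^x,\dots,\partial^{\bbeta_i}\rho^x]$ with $2\leq i\leq|\balpha|$ and $1\leq|\bbeta_j|<|\balpha|$. For $|x|\leq1$, \eqref{eq:growth} and \eqref{eq:rho_bound} give $\|D^ib(Y+\rho^x)\|_\infty\leq Ce^{C\|Y\|_\infty}$. Induction on $|\balpha|$ proves \eqref{eq:DDelta}.

  The exponent in \eqref{eq:R} is a linear form of norm at most $C\,\Xi$ plus a quadratic form of norm at most $C$, evaluated at $(x,\Delta^x)$. Hence it is $\cC^k$ in $x$, and on the unit ball its derivatives up to order $k$ are bounded by $C(1+\Xi)e^{C\|Y\|_\infty}$. Combined with \eqref{eq:logR}, this gives \eqref{eq:DR}.
\end{proof}

\subsection{Averaging over the Displacement}

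\begin{proposition}\label{prop:density}
  For every probability density $\varphi$ on $\R^n$, the function
  \[
    p_\varphi(y)\define\E\big[\varphi(y-Y_1)\,R(y-Y_1)\big]
  \]
  is a Lebesgue density of $Y_1$.
\end{proposition}

\begin{proof}
  The field $R$ is continuous in $x$, hence jointly measurable. Let $f\geq0$ be Borel. We integrate \eqref{eq:shift} against $\varphi(x)\,dx$, apply Tonelli's theorem, and substitute $y=Y_1+x$ inside the expectation:
  \[
    \E[f(Y_1)]=\E\int_{\R^n}f(Y_1+x)\,\varphi(x)R(x)\,dx=\int_{\R^n}f(y)\,p_\varphi(y)\,dy.\qedhere
  \]
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

\subsection{Smoothness and Gaussian Bounds}\label{sec:bounds}

Let $Y$ be a stationary solution, so that $Y_1$ has law $\pi$. By Lemmas~\ref{lem:tails} and~\ref{lem:weight}, the variable $\Xi+\|Y\|_\infty$ is sub-Gaussian.

Fix a smooth probability density $\varphi$ supported in the unit ball and set $p_\infty\define p_\varphi$. By Proposition~\ref{prop:density}, this is a density of $\pi$. The random function $y\mapsto(\varphi R)(y-Y_1)$ is $\cC^k$, and for $|\balpha|\leq k$ the Leibniz rule and \eqref{eq:DR} give
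\[
  \big|\partial^\balpha(\varphi R)(y-Y_1)\big|\leq\Theta\,\one_{\{|y-Y_1|\leq1\}},\qquad\Theta\define Ce^{C(\Xi+\|Y\|_\infty)}\in L^2(\Omega).
\]
Dominated convergence shows that $p_\infty\in\cC^k(\R^n)$ and that we may differentiate under the expectation. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:tails},
\[
  |\partial^\balpha p_\infty(y)|\leq\|\Theta\|_{L^2(\Omega)}\,\prob\big(|Y_1|\geq|y|-1\big)^{\frac12}\leq Ce^{-c|y|^2}.
\]
This proves \eqref{eq:derivatives} and the upper bound in \eqref{eq:two_sided}.

For the lower bound, let $\gamma$ be the standard Gaussian density. By \eqref{eq:logR}, we have $\gamma(x)R(x)\geq c\,e^{-\Xi^2-C|x|^2}$ for all $x$. Proposition~\ref{prop:density} shows that $p_\gamma$ is also a density of $\pi$. Thus, for almost every $y$,
\[
  p_\infty(y)=p_\gamma(y)\geq c\,\E\Big[e^{-\Xi^2-2C|Y_1|^2}\Big]\,e^{-2C|y|^2}.
\]
The expectation is strictly positive, and the bound extends to every $y$ because $p_\infty$ is continuous. This completes the proof of \eqref{eq:two_sided}.

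\subsection{Existence and Uniqueness of the Stationary Law}\label{sec:unique}

This part of Theorem~\ref{thm:main} is due to Hairer \cite{Hai05}, whose theorems are stated for differentiable drifts and $H\neq\frac12$. The direct argument below covers all Lipschitz drifts satisfying \eqref{eq:dissipative} and all $H$. Existence is the usual Krylov--Bogoliubov argument. For uniqueness we follow the familiar principle of combining a coupling by change of measure with the ergodic theorem; compare \cite{HO07,HMS11}.

\paragraph{Existence.} Let $Y$ be the solution with $Y_0=0$, and put $W^\tau\define W_{\tau+\cdot}-W_\tau$ and $B^\tau\define B_{\tau+\cdot}-B_\tau$. Let $\nu_T$ be the average over $\tau\in[0,T]$ of the laws of $(Y_\tau,W^\tau,B^\tau)$. The pair $(W^\tau,B^\tau)$ always has the law of $(W,B)$, and $(Y_\tau)_{\tau\geq0}$ is tight by Lemma~\ref{lem:tails}. Hence $\nu_T$ converges weakly, along some sequence $T\to\infty$, to the law of a triple $(Y_0^*,W^*,B^*)$ in which $B^*$ is the fBm built from $W^*$.

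For each $\tau$, the joint law of $\big(Y_\tau,(W^\tau_t)_{t\leq0}\big)$ and $(W_t^\tau)_{t\geq0}$ is a product whose second factor is the Wiener measure. This property survives averaging and weak limits, so $Y^*\define\Phi(Y_0^*+\sigma B^*)$ is a solution. By \eqref{eq:restart} and the continuity of $\Phi$, its law is the weak limit of the averages over $\tau\in[0,T]$ of the laws of $\T_\tau Y$. The shift $\T_t$ is continuous and changes such an average by at most $2t/T$ in total variation. Therefore $Y^*$ is stationary.

\paragraph{Uniqueness.} Let $A\subset\cC(\R_+,\R^n)$ be a Borel set with $\T_1^{-1}A=A$. For deterministic $\ell$, put $\psi(\ell)\define\prob\big(\Phi(\ell+\sigma\tilde B)\in A\big)$. Applying \eqref{eq:harnack} to $A$ and to its complement gives, for all $\ell$ and $z$,
\[
  \psi(\ell+z)^2\leq e^{C|z|^2}\psi(\ell),\qquad\big(1-\psi(\ell+z)\big)^2\leq e^{C|z|^2}\big(1-\psi(\ell)\big).
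\]
Let $Y$ be any stationary solution and let $m\in\N$. By \eqref{eq:restart} and the invariance of $A$,
\[
  M_m\define\prob(Y\in A\mid\F_m)=\psi(Y_m+\sigma\bar B^m).
\]
We evaluate the two inequalities at $\ell=Y_m+\sigma\bar B^m$ and $z=-Y_m$ to obtain
\[
  \psi(\sigma\bar B^m)^2\leq e^{C|Y_m|^2}M_m,\qquad\big(1-\psi(\sigma\bar B^m)\big)^2\leq e^{C|Y_m|^2}(1-M_m).
\]
By L\'evy's zero-one law, $M_m\to\one_A(Y)$ a.s. Since the sequence $(Y_m)$ is tight, it follows that $\psi(\sigma\bar B^m)\to\one_A(Y)$ in probability. As $\bar B^m$ has the law of $\bar B$ and $0\leq\psi\leq1$, taking expectations yields
\[
  \prob(Y\in A)=\E\big[\psi(\sigma\bar B)\big].
\]
The right-hand side does not depend on $Y$. Thus all stationary path space laws agree on $\T_1$-invariant sets.

Finally, let $F$ be a bounded Borel function on $\cC(\R_+,\R^n)$. The function $\bar F\define\limsup_{m\to\infty}\frac1m\sum_{j=0}^{m-1}F\circ\T_j$ is $\T_1$-invariant, and Birkhoff's ergodic theorem gives $\E[F(Y)]=\E[\bar F(Y)]$. This number is therefore the same for all stationary solutions. The proof of Theorem~\ref{thm:main} is complete.\qed

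\end{document}
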